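# A short proof of the Cantat–Favre classification of foliated surfaces with infinitely many symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantat and Favre classified the foliations of complex projective surfaces that have infinitely many automorphisms, and those whose birational symmetries cannot all be made biregular. We give a short proof of both theorems. It uses no classification of foliations, surfaces, vector fields or birational maps. The only theorem on singular foliations that we quote is Seidenberg's reduction of singularities.

## 1. Introduction

Surfaces are smooth, complex and projective unless stated otherwise. A foliation $\mathcal F$ on $X$ is a saturated invertible subsheaf $T_{\mathcal F}\subset T_X$, and $K_{\mathcal F}$ is its dual. The groups of biregular and birational transformations preserving $\mathcal F$ are $\operatorname{Aut}(\mathcal F)\subset\operatorname{Bir}(\mathcal F)$. A *first integral* is always rational and nonconstant. A *fibration* is a morphism onto a smooth curve with connected fibres.

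On a commutative algebraic group, an *affine automorphism* is a group automorphism (its *linear part*) followed by a translation. A *linear foliation* is one generated by a translation-invariant vector field. An automorphism of an abelian surface is *Anosov* if the eigenvalues of its linear part satisfy $|\alpha|>1>|\beta|$.

A matrix $M\in GL_2(\mathbb Z)$ defines a monomial automorphism $x\mapsto x^M$ of $(\mathbb C^*)^2$. If $M$ has spectral radius $>1$, each eigenline of $M$ defines an invariant linear foliation. These foliations and their quotients by $\tau(x)=x^{-1}$ are the *monomial examples* [CF, Exemple 1.3].

**Theorem A** ([CF, Théorème 1.1]). *If $\operatorname{Aut}(\mathcal F)$ is infinite, it contains an element $\varphi$ of infinite order, and one of the following holds.*

1. *$\mathcal F$ is invariant under the flow of a nonzero holomorphic vector field.*
2. *$\mathcal F$ is an elliptic fibration.*
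3. *$X$ is a generalized Kummer surface: there is a birational morphism $X\to A/\Gamma$, with $A$ an abelian surface and $\Gamma$ a finite group. The map $\varphi$ lifts to an Anosov automorphism $\psi$ of $A$, and $\mathcal F$ lifts to the stable or unstable foliation of $\psi$.*

**Theorem B** ([CF, Théorème 1.2]). *Suppose that $\operatorname{Aut}(\mathcal F)\ne\operatorname{Bir}(\mathcal F)$ on every birational model. Then $\operatorname{Bir}(\mathcal F)$ contains an element of infinite order, and $\mathcal F$ is birational to a rational fibration or to a monomial example. In the second case every element of $\operatorname{Bir}(\mathcal F)$ is induced by an affine automorphism of $(\mathbb C^*)^2$.*

We also deduce [CF, Corollaire 1.3] in §6.

### Previous proofs

The only complete proof I know is the original one [CF, §§3–5], which builds on Brunella [Br1]. It relies on:

- Miyaoka's theorem and McQuillan's description of the negative part of $K_{\mathcal F}$;
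- the classifications of holomorphic vector fields and of surfaces with an automorphism of positive entropy;
- Kodaira's list of singular fibres and Gizatullin's theorem;
- the Diller–Favre classification of birational maps [DF];
- the Camacho–Sad formula, Jouanolou's theorem, and normal forms for saddle-nodes and Riccati foliations.

A shortcut based on an argument of Brunella [CF, §6.1] treats a single map of exponential degree growth by means of McQuillan's classification. Favre and Pereira [FP] treat non-invertible maps in the same way. They record, following McQuillan, that the classification yields a commutative group structure in Kodaira dimension zero.

### What is new

The theorems are those of Cantat and Favre. The contribution is a proof that quotes none of the results listed above. We need only two of them, a weak form of Miyaoka's theorem and Gizatullin's theorem, and we include short proofs of both. There are three simplifications.

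1. **The Kummer and monomial cases come from one statement** (Proposition 3). A vector field on a cyclic cover has poles only on contractible curves, so Hartogs extension removes them. The Zariski closure of its flow is the required group. This replaces the covering argument of [CF, §3.1] and all of [CF, §5.5].
2. **It suffices to regularize a subgroup of finite index** (Proposition 4). One residue computation then replaces [CF, §4 and §5.4].
3. **A parabolic automorphism is handled by an isotopy** (Proposition 6). This replaces [CF, §3.2]. We do not need to show that the action on the base has finite order, or to know the singular fibres.

Ideas taken from earlier work are credited where they are used.

## 2. Standard facts

Besides textbook surface theory [BHPV], we use the following. Classes are real numerical classes, and a nef class $H$ is *big* if $H^2>0$.

**(S1) Reduction** [Br2, Chapters 1–2]. A singular point of $\mathcal F$ is *reduced* if the eigenvalues of the linear part of a local generator are not both zero and their ratio is not a positive rational number. By Seidenberg's theorem, finitely many blow-ups make all singular points reduced.

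Let $\sigma$ be the blow-up of a point $x$ for a reduced foliation $\mathcal F$. Then $\sigma^*\mathcal F$ is reduced and the exceptional curve $E$ is invariant. Moreover:

- if $x$ is regular, $K_{\sigma^*\mathcal F}=\sigma^*K_{\mathcal F}+E$;
- if $x$ is singular, $K_{\sigma^*\mathcal F}=\sigma^*K_{\mathcal F}$, and $E$ contains two singular points, one for each eigendirection.

Consequently, on a reduced model, $\operatorname{Bir}(\mathcal F)$ acts on each $H^0(X,mK_{\mathcal F})$, and first integrals have no base points.

**(S2) Intersection theory.** By the Hodge index theorem, two orthogonal nonzero nef classes are proportional and have square zero. Curves orthogonal to a nef and big class have negative definite intersection matrix. A divisor is *pseudoeffective* if it meets every ample class nonnegatively. It is then the sum of a nef and an effective $\mathbb Q$-divisor (Zariski decomposition [Fu]).

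**(S3) Lorentzian linear algebra** (see [Gri, §§3–4]). An infinite subgroup of $GL_n(\mathbb Z)$ contains an element of infinite order. An automorphism $\varphi$ acting with infinite order on numerical classes is of one of two types.

- *Loxodromic:* there are nonzero nef classes with $\varphi^*\theta_\pm=\lambda^{\pm1}\theta_\pm$, where $\lambda>1$. Every periodic class is orthogonal to the nef and big class $\theta_++\theta_-$.
- *Parabolic:* an iterate of $\varphi^*$ equals $1+u$, with $u^3=0\ne u^2$. There is a nonzero invariant integral nef class $\theta$ such that $u^2L$ is a positive multiple of $\theta$ for every ample $L$. Every periodic class is orthogonal to $\theta$.

**(S4) Contractions.** A curve with negative definite intersection matrix can be contracted to finitely many points of a normal analytic surface [Gra]. A holomorphic vector field defined outside a finite subset of a normal surface extends across it by Hartogs' theorem. It then lifts to the minimal resolution ([BW, Proposition 1.2]; see also [Gu]).

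**(S5) Algebraic groups.** The automorphisms acting trivially on numerical classes form an algebraic group, with finitely many components and Lie algebra $H^0(X,T_X)$ [Li]. An algebraic group action with no nonconstant invariant rational function has a dense orbit [Ro]. A connected commutative algebraic group $A$ has a largest connected affine subgroup $A_{\rm aff}\cong\mathbb C^i\times(\mathbb C^*)^j$, and $A/A_{\rm aff}$ is an abelian variety (Chevalley; see [Ro]).

We add two elementary remarks.

**(R1)** *If $\mathcal F$ has a first integral $h$ on a generically finite cover, it has one on $X$.* Indeed, differentiate along $\mathcal F$ the monic minimal equation of $h$ over $\mathbb C(X)$. By minimality all its coefficients are constant along leaves, and they are not all in $\mathbb C$.

**(R2)** *Let $\pi:X\to B$ be a fibration different from $\mathcal F$, on whose fibres $K_{\mathcal F}$ has degree zero. Then, outside finitely many fibres, $\pi$ is a submersion and $\mathcal F$ is regular and transverse to it.* Indeed, the zero divisor of $d\pi:T_{\mathcal F}\to\pi^*T_B$ has degree zero on fibres, so it is contained in finitely many of them.

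Call a group of birational transformations *regularizable* if it acts biregularly on some smooth projective model. A singular projective model is enough, since automorphisms lift to the minimal resolution of the normalization.

**Lemma 1.** *If a finite-index subgroup $G_0\subset G$ is regularizable, so is $G$.*

*Proof.* Let $G_0$ act biregularly on $X$, and write $G=G_0g_1\sqcup\dots\sqcup G_0g_n$. For $g\in G$ we have $g_ig=h_ig_{\sigma(i)}$, with $h_i\in G_0$ and $\sigma$ a permutation. So $G$ acts biregularly on the closure of the image of $(g_1,\dots,g_n):X\dashrightarrow X^n$. ∎

The next lemma is the easy half of Miyaoka's theorem. The argument is due to Bogomolov–McQuillan [BM] and Bost [Bo]; compare [Br3, §4].

**Lemma 2.** *If $\mathcal F$ has no first integral, then $K_{\mathcal F}$ is pseudoeffective.*

*Proof.* Otherwise there is a smooth ample curve $C$ with $K_{\mathcal F}\cdot C<0$ that is not invariant and avoids the singular points. In $C\times X$, consider the pairs $(c,x)$ with $x$ on the local leaf through $c$. They form a germ $\Lambda$ of smooth analytic surface along the diagonal $\Delta\cong C$. The conormal bundle of $\Delta$ in $\Lambda$ is $K_{\mathcal F}|_C$.

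Let $W$ be the Zariski closure of $\Lambda$, let $L$ be ample on $W$, and put $d=L\cdot\Delta$. Filtering sections by their order of vanishing along $\Delta$ in $\Lambda$ gives
$$h^0(W,kL)\le\sum_{j\ge0}h^0\big(C,\;kL|_\Delta+jK_{\mathcal F}|_C\big)\le(kd+1)^2 .$$
Hence $\dim W=2$. Since $C$ is not invariant, $W\to X$ is dominant, so generically finite. The projection $W\to C$ is constant on the lifted leaves, which contradicts (R1). ∎

## 3. The key proposition

Consider the following condition.

> **(N)** On some birational model there is a nef and big class $H$ with $K_{\mathcal F}\cdot H=0$.

**Proposition 3.** *Suppose that $\mathcal F$ has no first integral and satisfies* (N). *Then there are a connected commutative algebraic group $A$ of dimension two, a finite cyclic group $\Gamma$ of affine automorphisms of $A$, and a birational map $X\dashrightarrow A/\Gamma$, such that:*

- *$\mathcal F$ lifts to the linear foliation generated by an invariant vector field $v$, and $\Gamma$ acts faithfully on the line $\mathbb Cv$;*
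- *every element of $\operatorname{Bir}(\mathcal F)$ lifts to an affine automorphism of $A$ preserving $\mathbb Cv$.*

*Proof.* Condition (N) survives blow-ups, because $K_{\sigma^*\mathcal F}-\sigma^*K_{\mathcal F}$ is exceptional. So assume that $\mathcal F$ is reduced and that $H$ lives on $X$. The first two steps follow McQuillan and Brunella; see [Br3, §5] and [CF, §3.1].

*Step 1: a pluricanonical section.* Suppose $q(X)>0$. Some holomorphic 1-form is nonzero on $T_{\mathcal F}$, since otherwise the Albanese map would give a first integral. Its restriction is a nonzero section of $K_{\mathcal F}$.

Suppose $q(X)=0$. By Lemma 2 and (S2), $K_{\mathcal F}=P+N$ with $P$ nef and $N$ effective. Then $P\cdot H=0$, so $P$ is numerically trivial, and hence torsion.

In both cases there is a nonzero $s\in H^0(X,mK_{\mathcal F})$ for some $m\geq1$. A moving part of $|mK_{\mathcal F}|$ would be nef and orthogonal to $H$, so there is none. Thus $H^0(X,mK_{\mathcal F})=\mathbb Cs$, and $\operatorname{Bir}(\mathcal F)$ preserves this line by (S1).

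*Step 2: a cyclic cover.* Let $\delta$ be a rational vector field generating $\mathcal F$, and put $a=s(\delta^{\otimes m})\in\mathbb C(X)$. Adjoin an $m$-th root $t$ of $a$, and put $v=\delta/t$, so that $s(v^{\otimes m})=1$. The extension $\mathbb C(X)(t)$ is Galois with cyclic group $\Gamma$, which acts faithfully on $\mathbb Cv$.

For $g\in\operatorname{Bir}(\mathcal F)$, write $g^*\delta=b\delta$ with $b\in\mathbb C(X)$. Then $g^*a$ is a constant multiple of $b^ma$. So an extension of $g^*$ to an algebraic closure sends $t$ to a constant multiple of $bt$. Therefore $g$ lifts to $\mathbb C(X)(t)$, and its lifts preserve $\mathbb Cv$.

*Step 3: removing the poles.* Let $r:Y\to X$ be the minimal resolution of the normalization of $X$ in $\mathbb C(X)(t)$. Near a point where $s\ne0$ we may take $\delta$ to be a local generator of $T_{\mathcal F}$. Then $a$ is a unit, $r$ is étale and $v$ is holomorphic. So the polar curves of $v$ lie over the zeros of $s$, and they are orthogonal to the nef and big class $r^*H$.

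Contract polar $(-1)$-curves until there are none, and call the resulting smooth projective surface $Y$ again. The polar locus is still negative definite. Hence $Y$ is the minimal resolution of the normal surface obtained by contracting this locus. By (S4), $v$ is holomorphic on $Y$.

*Step 4: the group.* Let $A\subset\operatorname{Aut}^0(Y)$ be the Zariski closure of the flow $\{\exp(zv):z\in\mathbb C\}$. It is connected and commutative. By (R1) it has no nonconstant invariant rational function, so it has a dense orbit. A commutative group acting faithfully acts freely on a dense orbit. We identify this orbit with $A$, written additively. Then $v$ is an invariant vector field.

Let $\tilde g:A\dashrightarrow A$ be birational with $\tilde g_*v=cv$, $c\in\mathbb C^*$. Choose a point $x_0$ where it is defined, and put $h(x)=\tilde g(x_0+x)-\tilde g(x_0)$. For small $z$ we have $h(\exp(zv))=\exp(czv)$. So
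$$h(x+y)=h(x)+h(y)$$
for $x,y$ in the set $\{\exp(zv):|z|<\varepsilon\}$. This set is Zariski dense in $A$, so the equation is an identity of rational maps. Writing $h(x)=h(x+y)-h(y)$ with $y$ general shows that $h$ is defined everywhere. It is a birational homomorphism, hence an automorphism. So $\tilde g$ is affine. This applies to all the lifts in Step 2, including the elements of $\Gamma$. ∎

## 4. Proof of Theorem B

**Proposition 4.** *If $\mathcal F$ has no first integral and does not satisfy* (N), *then $G=\operatorname{Bir}(\mathcal F)$ is regularizable.*

*Proof.* Choose a reduced model $X$ of least Picard number. We may assume that $G\ne\operatorname{Aut}(\mathcal F)$ on $X$. Step 1 adapts Brunella's factorization argument ([Br1], [CF, §5.3]).

*Step 1. If $g\in G$ is not an automorphism, then $g^{-1}$ contracts a smooth rational curve $C_g$ that contains two singular points of $\mathcal F$ and satisfies $C_g^2=K_{\mathcal F}\cdot C_g=0$.*

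Write $g=p_2p_1^{-1}$, where $p_1,p_2:Z\to X$ are sequences of blow-ups and $Z$ has least Picard number. The two sequences have the same positive length. Let $\mathcal G$ be the foliation on $Z$, and let $E$ be the last exceptional curve of $p_1$. By minimality of $Z$, the image $C=p_2(E)$ is a curve, and $g^{-1}$ contracts it.

If $p_2$ were an isomorphism over a neighbourhood of $C$, we could contract $C$ just as we can contract $E$. This would give a reduced model of smaller Picard number. Therefore $p_2$ blows up a point of $C$, and
$$C^2=-1+\sum m_i^2\ge0,$$
where the $m_i$ are the multiplicities of the successive strict transforms of $C$ at the centres of $p_2$. In particular $C$ is nef.

By (S1), $K_{\mathcal G}\cdot E\le0$, and $K_{\mathcal G}=p_2^*K_{\mathcal F}+R$ with $R$ effective and $p_2$-exceptional. Thus $R\cdot E\geq 0$, and Lemma 2 gives
$$0\le K_{\mathcal F}\cdot C=K_{\mathcal G}\cdot E-R\cdot E\le0 .$$
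So all three intersection numbers vanish. Since (N) fails, $C^2=0$. Hence exactly one $m_i$ is nonzero, and it equals $1$. This means that $p_2$ maps $E$ isomorphically onto $C$, and is a local isomorphism along $E$ except over one point $c\in C$.

The point $c$ is singular for $\mathcal F$, since otherwise (S1) would give $R\cdot E>0$. Also $K_{\mathcal G}\cdot E=0$, so $E$ contains two singular points by (S1). Their images are two singular points of $\mathcal F$ on $C$. Take $C_g=C$.

*Step 2. All the curves $C_g$ are fibres of one $G$-invariant rational fibration $\pi:X\to B$.*

A smooth rational curve of square zero is a fibre of a rational fibration [BHPV, V.4.3]. Let $\pi$ be the fibration defined by one such curve $C=C_g$. For any other $C_{g'}$, the class $C+C_{g'}$ is nef and orthogonal to $K_{\mathcal F}$. Since (N) fails, $C\cdot C_{g'}=0$, so $C_{g'}$ defines the same fibration.

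Likewise, resolve any $h\in G$ as $p_2p_1^{-1}$. The class $p_1^*C+p_2^*C$ is nef and orthogonal to the canonical class of the lifted foliation. So $p_1^*C\cdot p_2^*C=0$, which says that $h$ preserves $\pi$.

*Step 3. A subgroup of finite index.*

A *formal section* at $b\in B$ is a point of the generic fibre of $\pi$ with values in the completion $\mathbb C((x))$ of $\mathbb C(B)$ at $b$. Call it a *formal solution* if it is tangent to $\mathcal F$. These notions depend only on the generic fibre, so $G$ permutes the formal solutions.

Let $\Sigma\subset B$ be the set of points with exactly two formal solutions. It is $G$-invariant. It is finite by (R2), since a transverse fibre has a solution through each of its points. Let $G_0\subset G$ be the finite-index subgroup fixing each of the $2|\Sigma|$ formal solutions over $\Sigma$.

We claim that $\pi(C_g)\in\Sigma$, and that its two solutions meet $C_g$ at distinct points. A neighbourhood of $C_g=\{x=0\}$ is the product of a disc and $\mathbb P^1$. On it $T_{\mathcal F}$ is trivial, having degree zero on the fibres. So $\mathcal F$ is generated there by a holomorphic vector field with isolated zeros,
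$$w(x)\,\partial_x+\big(a_0(x)+a_1(x)y+a_2(x)y^2\big)\partial_y .$$
Here $w\not\equiv0$, because $\mathcal F$ has no first integral. Place the two singular points at $y=0$ and $y=\infty$. Then $w(0)=a_0(0)=a_2(0)=0$ and $a_1(0)\ne0$.

A formal solution satisfies $wy'=a_0+a_1y+a_2y^2$, so $y(0)\in\{0,\infty\}$. For $y=\sum_{n\ge1}y_nx^n$, the coefficient of $x^n$ in this equation reads
$$\big(nw'(0)-a_1(0)\big)\,y_n=\text{a polynomial in }y_1,\dots,y_{n-1}.$$
The eigenvalues at the singular point are $w'(0)$ and $a_1(0)\neq0$. Since the point is reduced, the coefficient of $y_n$ never vanishes. So exactly one formal solution passes through $y=0$. By symmetry the same holds at $y=\infty$, and the claim follows.

*Step 4. $G_0$ acts biregularly.*

Suppose that $g\in G_0$ is not an automorphism. By Step 3 it fixes $\pi(C_g)$ and both formal solutions there. Change the coordinate $y$ by an element of $PGL_2(\mathbb C[[x]])$ so that these solutions become $y=0$ and $y=\infty$. Then $\mathcal F$ is defined by $dy/y-\eta$ with $\eta\in\mathbb C((x))\,dx$, and
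$$g(x,y)=(\bar g(x),\,\mu(x)y),\qquad\mu\in\mathbb C((x))^* .$$
Invariance of $\mathcal F$ says that
$$d\mu/\mu=\bar g^*\eta-\eta .$$
The right side has residue zero, so $\mu$ is a unit. (The residue of $\eta$ is the index followed through elementary transformations in [CF, §5.4].) Thus $g$ maps $C_g$ isomorphically onto itself, although $g^{-1}$ contracts $C_g$. This is a contradiction.

Lemma 1 completes the proof. ∎

**Proof of Theorem B.** The hypothesis is that $G=\operatorname{Bir}(\mathcal F)$ is not regularizable.

Suppose first that $\mathcal F$ has a first integral. On a reduced model it is a fibration. If the fibres had positive genus, $G$ would act biregularly on the relatively minimal model, which is unique [BHPV, III.8.4]. So $\mathcal F$ is birational to $B\times\mathbb P^1\to B$. For nonconstant $h\in\mathbb C(B)$, the symmetry $(b,y)\mapsto(b,h(b)y)$ has infinite order.

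Suppose now that there is no first integral. Then (N) holds by Proposition 4, so Proposition 3 applies. Let $\tilde G$ be the group of all lifts of elements of $G$ to $A$, so that $\tilde G/\Gamma=G$. No finite-index subgroup of $\tilde G$ is regularizable. Otherwise $\tilde G$ would act biregularly on a projective model $Y$ by Lemma 1, and $G$ would act biregularly on $Y/\Gamma$.

By (S5), either $A=(\mathbb C^*)^2$ or $A$ appears in the following table.

| $A$ | Projective model on which all affine automorphisms are biregular |
|---|---|
| abelian surface | $A$ |
| extension of an elliptic curve by $\mathbb C$ or $\mathbb C^*$ | the associated $\mathbb P^1$-bundle |
| $\mathbb C^2$ | $\mathbb P^2$ |
| $\mathbb C\times\mathbb C^*$ | $\mathbb P^1\times\mathbb P^1$ |

Hence $A=(\mathbb C^*)^2$. Translations are biregular on $\mathbb P^1\times\mathbb P^1$, so the linear parts of $\tilde G$ form an infinite subgroup of $GL_2(\mathbb Z)$. Let $M$ be any element of infinite order in this subgroup.

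The line $\mathbb Cv$ is not defined over $\mathbb Q$, since no monomial is a first integral. So an integer matrix having $v$ as an eigenvector with rational eigenvalue is scalar. It follows that the eigenvalues of $M$ are irrational. They are real, because an element of $GL_2(\mathbb Z)$ with nonreal eigenvalues has finite order. Thus $M$ has spectral radius $>1$, and $\mathbb Cv$ is defined over $\mathbb R$.

Each element of $\Gamma$ therefore multiplies $v$ by a real root of unity, so its linear part is $\pm I$. As $\Gamma$ acts faithfully on $\mathbb Cv$, it is trivial or generated by a map $x\mapsto ax^{-1}$. Moving the origin to a square root of $a$ turns this map into $\tau$. So $\mathcal F$ is birational to a monomial example. The map $x\mapsto x^M$ commutes with $\tau$ and gives a symmetry of infinite order. ∎

## 5. Proof of Theorem A

**Proposition 5.** *If $\varphi\in\operatorname{Aut}(\mathcal F)$ is loxodromic, then case 3 of Theorem A holds.*

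*Proof.* By (S2) and (S3),

$$(\ast)\qquad\text{a loxodromic automorphism has no nonzero periodic nef class.}$$

In particular, $\varphi$ does not permute the fibres of a dominant rational map to a curve. So $\mathcal F$ has no first integral. The invariant class $K_{\mathcal F}$ is orthogonal to $\theta_++\theta_-$, so (N) holds. Proposition 3 gives a birational map $\rho:X\dashrightarrow A/\Gamma$ and an affine lift $\psi$ of $\varphi$. The domain of definition $U$ of $\rho$ is $\varphi$-invariant.

If $\dim A_{\rm aff}=1$, then $\varphi$ permutes the fibres of $X\dashrightarrow(A/A_{\rm aff})/\Gamma$, which is impossible. If $A$ is affine, pull back to $X$ a nonconstant regular function on $A/\Gamma$. Its polar divisor is nonzero and nef. It is supported in $X\setminus U$, hence periodic, contradicting $(\ast)$. So $A$ is an abelian surface.

The pull-back of $\theta_+$ under the dominant map $A\dashrightarrow X$ is a nonzero class, and $\psi^*$ multiplies it by $\lambda$. So $\psi$ is loxodromic. Let $\alpha,\beta$ be the eigenvalues of its linear part. Then $|\alpha\beta|=1$, and the spectral radius of $\psi^*$ on $H^{1,1}(A)$ is $\max(|\alpha|,|\beta|)^2$. Hence $\psi$ is Anosov, and the eigenvector $v$ spans its stable or unstable direction.

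Finally, $X\setminus U$ is now finite. If it were nonempty, its total transform would contain a curve by Zariski's main theorem, and $A$ would contain a $\psi$-periodic curve. Every curve on an abelian surface is nef, so this contradicts $(\ast)$. Thus $\rho$ is a morphism. ∎

**Proposition 6.** *If $\varphi\in\operatorname{Aut}(\mathcal F)$ is parabolic, then $\mathcal F$ is an elliptic fibration.*

*Proof.* We replace $\varphi$ by iterates freely, so $\varphi^*=1+u$ with $u^2\ne0$. By Lemma 7 in the appendix, there is a fibration $\pi:X\to B$ whose fibre class is proportional to $\theta$. It is $\varphi$-invariant because $\theta$ is. By (S3), $K_X\cdot\theta=K_{\mathcal F}\cdot\theta=0$. In particular $\pi$ is elliptic.

Suppose that $\mathcal F$ is not this fibration. Let $B^0$ be the complement of the image of the zero divisor in (R2), and put $X^0=\pi^{-1}(B^0)$. This open set is $\varphi$-invariant. Since $\pi$ is proper, paths in $B^0$ lift along the leaves, and $X^0\to B^0$ is a flat bundle. We show that an iterate of $\varphi$ is isotopic to the identity on $X^0$.

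The automorphism group of the algebraic curve $B^0$ has finitely many components. After iteration, the map induced by $\varphi$ on $B^0$ is therefore the endpoint of a path $h_t$ in this group with $h_0=\mathrm{id}$. Lift the paths $t\mapsto h_t(b)$ along the leaves. This gives an isotopy $\tilde h_t$ of $X^0$ by biholomorphisms preserving $\mathcal F$. So $\varphi$ is isotopic to $\chi=\tilde h_1^{-1}\varphi$, an automorphism of the flat bundle over the identity of $B^0$.

Restriction to one fibre $X_b$ identifies the group of such automorphisms with the centralizer of the monodromy in $\operatorname{Aut}(X_b)$. This centralizer is a compact Lie group, so it has finitely many components. Hence an iterate of $\chi$, and so of $\varphi$, is isotopic to the identity on $X^0$.

After iteration, $\varphi^*-1$ thus maps $H^2(X,\mathbb Q)$ into the kernel of restriction to $X^0$. That kernel is spanned by the components of $X\setminus X^0$, which a further iterate fixes. Then $(\varphi^*-1)^2=0$, a contradiction. ∎

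**Proof of Theorem A.** The kernel of the action of $\operatorname{Aut}(\mathcal F)$ on numerical classes is an algebraic group by (S5), since preserving $\mathcal F$ is a Zariski closed condition. If this kernel is infinite, it contains a nontrivial one-parameter subgroup. This gives case 1 and an element of infinite order. If the kernel is finite, the image is infinite. By (S3), $\operatorname{Aut}(\mathcal F)$ then contains a loxodromic or parabolic element, and Proposition 5 or 6 applies. ∎

## 6. Exponential degree growth

The *degrees* of a birational map $\varphi$ are the numbers $(\varphi^n)^*L\cdot L$, with $L$ ample. Up to bounded factors, they are unchanged by birational conjugacy and by lifting to a finite cover.

**Corollary** ([CF, Corollaire 1.3]). *Suppose that the degrees of $\varphi\in\operatorname{Bir}(\mathcal F)$ grow exponentially. After a birational change of model and a finite cover, $\varphi$ becomes an Anosov automorphism of an abelian surface or a monomial map of $\mathbb P^1\times\mathbb P^1$, and $\mathcal F$ becomes linear. In particular, $\varphi$ preserves two foliations.*

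*Proof.* If $\operatorname{Bir}(\mathcal F)$ is regularizable, apply Proposition 5. Otherwise apply Theorem B.

The foliation is not a rational fibration. Indeed, the $n$-th iterate of a map $(b,y)\mapsto(\bar\varphi(b),m(b)y)$ is given by a product of $n$ matrices $m\circ\bar\varphi^{\,i}$ of equal degree, so its degrees grow at most linearly.

Hence $\varphi$ lifts to a map $x\mapsto ax^M$. The matrix $M$ has infinite order, since the degrees are unbounded. As shown in §4, its eigenvalues are then real and irrational. So $x\mapsto x^{M-I}$ is surjective and the lift has a fixed point. Taking that point as origin makes the lift monomial.

In both cases an iterate of the lift commutes with the finite group $\Gamma$. Therefore $\Gamma$ preserves both eigendirections, and both linear foliations descend. ∎

## Appendix. The invariant fibration of a parabolic automorphism

The following result is Gizatullin's [Gi], and is quoted without proof in [CF]; see [Gri] for a full exposition. We include a short proof. The idea of restricting line bundles to an invariant divisor is Gizatullin's.

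**Lemma 7.** *If $\varphi$ is parabolic, then $\theta$ is proportional to the fibre class of a fibration.*

*Proof.* It suffices to find a linear system of positive dimension orthogonal to $\theta$. By (S2), its moving part is then proportional to $\theta$ and has square zero, so it is base point free and defines the fibration. We again replace $\varphi$ by iterates freely. Let $L$ be ample.

*Case $q(X)>0$.* Let $\omega\neq0$ be a holomorphic 1-form with $\varphi^*\omega=\zeta\omega$. The quantity
$$\int i\,\omega\wedge\bar\omega\wedge c_1(\varphi^{n*}L)=|\zeta|^{-2n}\int i\,\omega\wedge\bar\omega\wedge c_1(L)$$
is a nonzero polynomial in $n$, so $|\zeta|=1$. By Kronecker's theorem the eigenvalues on $H^1(X,\mathbb Z)$ are roots of unity, and we may assume that they equal $1$.

Let $\ell$ be the linear part of the action of $\varphi$ on $\operatorname{Alb}(X)$. Then $A'=\operatorname{Alb}(X)/\operatorname{im}(\ell-1)$ is nonzero, and $\varphi$ acts on it by a translation. The map $X\to A'$ is nonconstant. A very ample system on $A'$ pulls back to a system of positive dimension whose class is invariant, hence orthogonal to $\theta$.

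*Case $q(X)=0$.* Suppose there is no such system. Since $\theta^2=K_X\cdot\theta=0$, Riemann–Roch gives $h^0(n\theta)\ge1+p_g$ for large $n$. So $p_g=0$, and there is a nonzero effective divisor $D$ whose class is proportional to $\theta$. Choose it with $D\cdot L$ least. Some common multiples $nD$ and $n\varphi^*D$ are linearly equivalent and cannot move, so $\varphi^*D=D$. We may assume that $\varphi$ fixes each component of $D$.

Let $D=D_1+D_2$ with $D_1,D_2$ nonzero and effective. Then $D_1$ is orthogonal to $\theta$ and not proportional to it, so $D_1\cdot D_2=-D_1^2>0$ by the Hodge index theorem. Thus $D$ is numerically connected, and $h^0(\mathcal O_D)=1$ [BHPV, II.12.3]. By adjunction, $h^1(\mathcal O_D)=1$. The line bundles on $D$ of degree zero on each component therefore form a connected algebraic group $J=\operatorname{Pic}^0(D)$ of dimension one.

Write $u=\varphi^*-1$ also on $\operatorname{Pic}(X)$ and on $J$. After replacing $L$ by a multiple, we have $u^2L=\mathcal O_X(nD)$ for some $n>0$. The element $\xi=(uL)|_D$ lies in $J$ and satisfies
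$$u\xi=\mathcal O_D(nD),\qquad u^2\xi=0 .$$
An endomorphism of $J$ is zero or has finite kernel. In either case $u\xi$ is torsion, so $\mathcal O_D(kD)\cong\mathcal O_D$ for some $k\ge1$.

Since $p_g=0$, we have $h^2(jD)=0$ for $j\ge0$. The sequence
$$0\to\mathcal O_X((k-1)D)\to\mathcal O_X(kD)\to\mathcal O_D\to0$$
then gives $h^1(kD)\ge1$. By Riemann–Roch, $h^0(kD)=1+h^1(kD)\ge2$, a contradiction. ∎
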